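\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{restated}[1]{\renewcommand{\theoremname}{Theorem~\ref{#1}}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Jones Polynomials and Khovanov Torsion]{Jones Polynomials and Khovanov Torsion from a Goeritz Matrix Alone}
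\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the Jones polynomial of any link in terms of a Goeritz matrix of any connected diagram. Unlike Boninger's algorithm, it needs neither an orientable checkerboard surface nor an Euler number. For non-split alternating links we rewrite the formula without a basis, using the Gordon-Litherland lattice of an arbitrary definite spanning surface. For general knots we find the exact modulus to which that lattice determines the Jones polynomial. Finally, we prove that Khovanov homology of knots with $\Z/4$ coefficients is invariant under mutation, and hence is also determined by a Goeritz matrix.
\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial is defined by diagrams, and Atiyah \cite{a88} asked for an account of it in three-dimensional terms. One way to approach his problem is to ask how little of a diagram is really needed. A Goeritz matrix is a natural candidate, because it represents a three-dimensional object: the Gordon-Litherland form of a checkerboard surface.

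Boninger \cite{b21} used a recursion to attach a Laurent polynomial $\mu[G]$ to each symmetric integer matrix $G$, and showed that for Goeritz matrices it is the Kauffman bracket up to a unit. His main theorems recover the Jones polynomial from $G$ when the checkerboard surface is orientable, or when its Euler number is supplied as extra data. (His method has since been adapted to the HOMFLY-PT polynomial of bipartite links \cite{aklm}.) For knots the extra data must be superfluous in principle, since Traldi \cite{t17}, building on \cite{l90,g13}, showed that knots with a common Goeritz matrix are related by mutations. That argument does not provide a formula.

In this paper we remove the extra hypotheses, replace the recursion by a closed formula, study when the basis can be forgotten, and pass from the Jones polynomial to Khovanov homology. Our formulas use an explicit polynomial $Z_G(q,v)$, given in Definition \ref{def:Z}, and we abbreviate
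\begin{equation}\label{eq:vars}
\delta=-t^{1/2}-t^{-1/2},\qquad q=\delta^2=t+2+t^{-1},\qquad v=-t^{-1}.
\end{equation}
An integer vector $w$ is \emph{characteristic} for $G=(g_{ij})$ if $(Gw)_i\equiv g_{ii} \pmod 2$ for all $i$.

\begin{restated}{thm:jones}
Let $G$ be an $m$-by-$m$ Goeritz matrix of a connected diagram of a link $L$. The orientations of $L$, up to overall reversal, correspond bijectively to the characteristic vectors $w\in\{0,1\}^m$, and for the orientation corresponding to $w$,
$$
J_L(t)=t^{\frac32 w^TGw}\,\delta^{-m}\,Z_G(q,v).
$$
\end{restated}

For a knot $w$ is unique, so the right side involves nothing but $G$. For a link we obtain the Jones polynomials of all its orientations.

A Goeritz matrix records both a lattice and a basis. For alternating links we can dispense with the basis, and with the diagram. Let $\Lambda$ be a positive or negative definite lattice. For $x\in\Lambda/2\Lambda$, let $N(x)$ be the self-pairing of a shortest vector in the coset $x$. For a subspace $W\subset\Lambda/2\Lambda$, put
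\begin{equation}\label{eq:NW}
N(W)=2^{1-\dim W}\sum_{x\in W}N(x).
\end{equation}

\begin{restated}{thm:alt}
Let $L$ be an oriented, non-split, alternating link, and let $S$ be any connected spanning surface for $L$ whose Gordon-Litherland form $\mathcal G_S$ is definite. Then
$$
J_L(t)=t^{\frac38\mathcal G_S([L],[L])}\,\delta^{-b_1(S)}\sum_{W}v^{N(W)}\prod_{j=0}^{\dim W-1}(q-2^j),
$$
where $W$ runs over all subspaces of $H_1(S;\F_2)$.
\end{restated}

This is a diagram-free expression for the Jones polynomial of an alternating link. It rests on Greene's characterization of such links \cite{g17}, and it complements his theorem that the lattice determines a reduced alternating diagram up to mutation \cite{g13}. It is observed in \cite{b21} that the lattice cannot determine the Jones polynomial in general. We measure the failure exactly. Let
$$
\Phi(t)=(t-1)(t^2+1)(t^6-1).
$$

\begin{restated}{thm:cong}
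The differences $J_K-J_{K'}$, taken over all pairs of knots having Goeritz matrices that are congruent over $\Z$, generate the ideal $(\Phi)\subset\Z[t^{\pm1}]$.
\end{restated}

Our last result concerns Khovanov homology, whose graded Euler characteristic is the Jones polynomial. By Traldi's theorem, asking what a Goeritz matrix determines is the same as asking what mutation preserves. Mutation invariance is known for Khovanov homology of knots over $\F_2$ \cite{w10,bl10}, for odd Khovanov homology \cite{bl10}, and for Bar-Natan homology over $\F_2$ \cite{kwz19}. Recently Kotelskiy, Watson and Zibrowius \cite{kwz26} proved it for reduced Khovanov homology over every field. Homology groups with field coefficients cannot distinguish a $\Z/2$ summand from a $\Z/4$ or $\Z/8$ summand, and we show that a Goeritz matrix can. Let $C(K)$ denote the reduced Bar-Natan complex of $K$, a complex of free $\Z[H]$-modules.

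\begin{restated}{thm:kh}
Suppose the knots $K$ and $K'$ share a Goeritz matrix or, more generally, are related by mutations. Then $C(K)$ and $C(K')$ are bigraded homotopy equivalent over $\Z[H]/(4,2H)$. In particular, there are bigraded isomorphisms
$$
\Kh(K;\Z/4)\cong\Kh(K';\Z/4),\qquad \Khr(K;\Z/4)\cong\Khr(K';\Z/4).
$$
\end{restated}

To our knowledge, this is the first mutation invariance theorem for ordinary Khovanov homology that sees the order of torsion. It implies that $G$ determines the number of $\Z/2$ summands of the integral homology, and all of $\Khr(K;\Z)$ when the torsion of that group is annihilated by $2$ (Corollary \ref{cor:integral}). The proof uses the classification of tangle invariants over $\F_2$ from \cite{kwz22,kwz26}. The new step is to treat mutation, modulo $4$, as a first-order deformation.

\subsection{A Sum over Partitions}

Let $G=(g_{ij})$ be a symmetric $m$-by-$m$ integer matrix. For distinct $i,j\in\{0,\dots,m\}$, define $n_{ij}=n_{ji}$ by
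$$
n_{ij}=-g_{ij}\quad(i,j\ge1),\qquad n_{0i}=\sum_{j=1}^m g_{ij}.
$$
Adopting the convention $y_0=0$ for vectors $y\in\Z^m$, we have
\begin{equation}\label{eq:form}
y^TGy=\sum_{0\le i<j\le m}n_{ij}(y_i-y_j)^2,\qquad
s(G):=\sum_{1\le i\le j\le m}g_{ij}=\sum_{0\le i<j\le m}n_{ij}.
\end{equation}

\begin{defn}\label{def:Z}
For a partition $\pi$ of $\{0,\dots,m\}$ into $|\pi|$ blocks, let $c(\pi)$ be the sum of the $n_{ij}$ over all pairs $i<j$ lying in different blocks. Define
$$
Z_G(q,v)=\sum_\pi (q-1)(q-2)\cdots(q-|\pi|+1)\,v^{c(\pi)}\in\Z[q,v^{\pm1}].
$$
\end{defn}

This is a Potts partition function. The relation between the Potts model and the bracket is classical \cite{fk72,k89}, and it answers two questions from \cite{b21}, which ask for a closed formula for $\mu$ and for a proof without matroids that $\mu$ is well-defined. Throughout, $t^{1/2}=A^{-2}$.

\begin{restated}{thm:mu}
For every symmetric $m$-by-$m$ integer matrix $G$, the polynomial $\mu[G]$ is well-defined and equals $(-A)^{-3s(G)}\delta^{-m}Z_G(q,v)$.
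\end{restated}

To illustrate Theorem \ref{thm:jones}, let $r\ge5$ be odd. The pretzel knot $K_r=P(-2,3,r)$ has a non-orientable checkerboard surface with Goeritz matrix
$$
G_r=\begin{bmatrix}1&-3\\-3&r+3\end{bmatrix}.
$$
Here $(n_{01},n_{12},n_{02})=(-2,3,r)$, and $w=(0,1)$. There are five partitions. Since $q=2-v-v^{-1}$, they give
\begin{align*}
Z_{G_r}&=1+(q-1)(v+v^{r-2}+v^{r+3})+(q-1)(q-2)v^{r+1}\\
&=q\big(v^{r+1}+v^{r+3}-(v^2+\dots+v^{r-3})\big).
\end{align*}
Multiplying by $t^{3(r+3)/2}/q$, we find
\begin{equation}\label{eq:pretzel}
J_{K_5}=t^4+t^6-t^{10},\qquad J_{K_7}=t^5+t^7-t^{11}+t^{12}-t^{13}.
\end{equation}

Theorem \ref{thm:kh} stops short of the statement one would most like to have, which we neither prove nor disprove.

\begin{question}\label{q:Z}
Does a Goeritz matrix of a knot determine its Khovanov homology over $\Z$?
\end{question}

\subsection{Outline}

Section 2 fixes conventions and states the results we quote. We prove Theorem \ref{thm:mu} in Section 3 and Theorem \ref{thm:jones} in Section 4. Section 5 treats the dependence on a basis, and contains Theorems \ref{thm:alt} and \ref{thm:cong}. Section 6, which depends only on Section 2, proves Theorem \ref{thm:kh}.

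\section{Preliminaries}

\subsection{Diagrams and Goeritz Matrices}

Let $D\subset S^2$ be a connected link diagram. Its Kauffman bracket \cite{k87} is the sum, over all ways of smoothing the crossings, of $A^{\alpha-\beta}\delta^{\gamma-1}$. Here $\alpha$ and $\beta$ count the $A$- and $B$-smoothings, and $\gamma$ counts the resulting circles. If $D$ is oriented, a crossing is positive exactly when its oriented smoothing is its $A$-smoothing, and $J_L=(-A)^{-3\operatorname{wr}(D)}\langle D\rangle$, where $\operatorname{wr}$ is the writhe.

Shade a checkerboard surface $S$, and call the unshaded regions $X_0,\dots,X_m$. For a crossing $c$, set $\sigma(c)=1$ if the $A$-smoothing joins the two shaded corners at $c$, and $\sigma(c)=-1$ otherwise. The \emph{Goeritz matrix} is the symmetric matrix $G$ for which $n_{ij}$ is the sum of $\sigma(c)$ over the crossings between $X_i$ and $X_j$. The \emph{shaded} and \emph{unshaded Tait graphs} have a vertex for each region of that color and an edge for each crossing. They are connected, dual plane graphs.

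\begin{thm}[{\cite[Thm.~8]{t17}}]\label{thm:traldi}
Two knots with a common Goeritz matrix are related by a finite sequence of isotopies and Conway mutations.
\end{thm}

\subsection{Spanning Surfaces}

A compact surface $S\subset S^3$ carries the Gordon-Litherland form $\mathcal G_S$ on $H_1(S;\Z)$. It pairs two curves by linking the first with the push-off of the second in both normal directions. A checkerboard surface retracts onto its shaded Tait graph. The coherently oriented boundaries of the faces $X_1,\dots,X_m$ of that graph form a basis of $H_1(S;\Z)$, in which $\mathcal G_S$ has matrix $G$ \cite{gl78}. A connected surface is \emph{definite} if its form is.

\begin{thm}[{\cite[Thm.~1.1 and Prop.~4.1]{g17}}]\label{thm:greene}
The checkerboard surfaces of a connected alternating diagram are definite of opposite signs. Conversely, if a non-split link in $S^3$ bounds two definite surfaces of opposite signs, then they are isotopic rel boundary to the checkerboard surfaces of an alternating diagram.
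\end{thm}

\subsection{Complexes of Four-Ended Tangles}\label{sec:tangles}

We work in Bar-Natan's category of crossingless tangles and undotted cobordisms modulo local relations, over $\Z$ \cite{bn05}. Our tangles have four ends, and the northwest end is marked $*$. Let $H$ be the operation that adds a handle to the component of a cobordism containing $*$. Write $\bullet$ for the crossingless tangle with two horizontal arcs, and $\circ$ for the one with two vertical arcs.

Every object is isomorphic to a sum of shifted copies of $\bullet$ and $\circ$. By \cite[Thm.~1.1]{kwz19}, the endomorphism algebra $\mathcal B$ of $\bullet\oplus\circ$ is the path algebra of the quiver with loops $\sD_\bullet$, $\sD_\circ$ and two arrows $\sS:\bullet\rightleftarrows\circ$, modulo all products of a loop with an arrow $\sS$. The arrows $\sS$ are the saddles, and
\begin{equation}\label{eq:H}
H=\sS^2-\sD_\bullet-\sD_\circ.
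\end{equation}
(Our $H$ is $-H$ in \cite{kwz19} and $\mathtt G$ in \cite{kwz26}.) The same category can be described with dots \cite[\S2.1]{kwz26}. A dot on the component containing $*$ is zero, and each loop of the quiver is a dot on the other sheet. A tube may be cut, at the cost of the sum of three terms: a dot on one side, a dot on the other side, and $H$.

Bar-Natan's invariant of an oriented tangle $T$ is thus a bigraded complex $X(T)$ over $\mathcal B$. That is, it is a sum of generators $\bullet$ and $\circ$, with a differential $\partial$ given by a matrix with entries in $\mathcal B$. For a knot $K$ cut open at $*$, the same construction gives a complex $C(K)$ of finitely generated free $\Z[H]$-modules, whose homotopy type is an invariant of $K$. Setting $H=0$ yields the reduced Khovanov complex. Tensoring with $\Z[x]/(x^2)$, on which $H$ acts as $2x$, yields the unreduced one \cite{n06}.

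Gluing on a fixed outer tangle $T'$ defines a $\Z[H]$-linear functor $F$, from complexes over $\mathcal B$ to complexes of free $\Z[H]$-modules. It respects homotopies and mapping cones, and $F(X(T))\simeq C(T\cup T')$ \cite[\S5]{bn05}. The differential of $F(X)$ has the form $d_0+F(\partial)$, where $d_0$ and the underlying module depend only on the generators of $X$.

\subsection{Multicurves}\label{sec:curves}

In this subsection coefficients are in $\F_2$. The quiver of $\mathcal B$ embeds as a deformation retract of the four-punctured sphere, so that $\sD_\bullet$, $\sD_\circ$ and $\sS^2$ encircle the three punctures other than $*$. A graded closed curve on this surface determines a complex over $\mathcal B\otimes\F_2$ \cite[\S1.2]{kwz19}. The generators and arrows of this complex form a single cycle, each arrow is labelled by a path in the quiver, and following these paths around the cycle traces out the curve.

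Two families of curves are relevant. The complex of the \emph{rational} curve $\mathbf r_\ell(0)$ has $2\ell$ generators $\bullet$, with arrows labelled alternately $\sD_\bullet$ and $\sS^2$. The complex of the \emph{special} curve $\mathbf s_{2k}(0)$ consists of two copies of
$$
\circ\xrightarrow{\sS}\bullet\xrightarrow{\sD_\bullet}\bullet\xrightarrow{\sS^2}\cdots\xrightarrow{\sD_\bullet}\bullet\xrightarrow{\sS}\circ
\qquad(2k\text{ generators }\bullet),
$$
joined at each end by an arrow $\sD_\circ$. The curves $\mathbf r_\ell(a/b)$ and $\mathbf s_{2k}(a/b)$ are the images of these under a mapping class that fixes $*$ and takes the slope $0$ to $a/b$.

\begin{thm}[{\cite{kwz22,kwz26}; see also \cite[Thms.~2.5 and 2.7]{klmwz}}]\label{thm:geography}
For every four-ended tangle $T$, the mapping cone of $H\cdot\mathrm{id}$ on $X(T)\otimes\F_2$ is homotopy equivalent to a direct sum of shifted complexes of curves $\mathbf r_\ell(a/b)$ and $\mathbf s_{2k}(a/b)$. If $T$ connects its ends as $\bullet$ does, then $a$ is even for every summand $\mathbf r_\ell(a/b)$ with $\ell$ odd.
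\end{thm}

\section{A Closed Formula for $\mu$}

We begin by interpreting $Z_G$ when $q$ is a positive integer and $v$ is an indeterminate. Let $Q$ be a set of $q$ colors, one of which is called $0$. For a coloring $f:\{0,\dots,m\}\to Q$, let $c(f)$ be the sum of the $n_{ij}$ over pairs $i<j$ with $f(i)\ne f(j)$. Grouping colorings according to their partitions into color classes gives
\begin{equation}\label{eq:color}
Z_G(q,v)=\sum_{f:\,f(0)=0}v^{c(f)}.
\end{equation}
An identity in $\Z[q,v^{\pm1}]$ may therefore be proved by checking it with \eqref{eq:color} for infinitely many $q$.

Next we recall the recursion of \cite{b21}, in terms of the numbers $n_{ij}$. For distinct $i,j\ge1$, the matrix $G'_{ij}$ is obtained by replacing $n_{ij}$ with $0$. The matrix $G''_{ij}$ is obtained by discarding $n_{ij}$ and merging the index $j$ into $i$, so that $n_{ik}$ becomes $n_{ik}+n_{jk}$. The matrix $G'_i$ is $G$ with row and column $i$ removed. Let
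$$
P_n=\sum_{j=1}^{|n|}(-1)^{j-1}A^{\operatorname{sgn}(n)(|n|-4j+2)}.
$$
The rules defining $\mu$ are:
\begin{enumerate}[label=(\roman*)]
\item $\mu=1$ on the empty matrix;
\item $\mu[G]=A^{n}\mu[G'_{ij}]+P_n\,\mu[G''_{ij}]$, where $n=-g_{ij}$;
\item $\mu[G]=(\delta A^{n}+P_n)\mu[G'_i]$, where $n=g_{ii}$, if the other entries of row $i$ vanish.
\end{enumerate}

\begin{thm}\label{thm:mu}
For every symmetric $m$-by-$m$ integer matrix $G$, the polynomial $\mu[G]$ is well-defined and equals $(-A)^{-3s(G)}\delta^{-m}Z_G(q,v)$.
\end{thm}

\begin{proof}
Let $M[G]\in\mathbb Q(A)$ be the stated expression. We show that $M$ obeys the three rules, of which (i) is immediate. Since $\delta=-A^2-A^{-2}$ and $v=-A^4$, we have
\begin{equation}\label{eq:P}
(-A)^{-3}v=A,\qquad \delta P_n=(-A)^{-3n}-A^n,
\end{equation}
the second by telescoping.

For (ii), partitions with $i$ and $j$ in one block contribute $Z_{G''_{ij}}$ to both $Z_G$ and $Z_{G'_{ij}}$. Every other partition contributes $v^n$ times as much to $Z_G$ as to $Z_{G'_{ij}}$. Hence
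$$
Z_G=v^nZ_{G'_{ij}}+(1-v^n)Z_{G''_{ij}}.
$$
As $s(G'_{ij})=s(G''_{ij})=s(G)-n$, it follows that
$$
M[G]=(-A)^{-3n}v^nM[G'_{ij}]+(-A)^{-3n}(1-v^n)\delta^{-1}M[G''_{ij}],
$$
which is (ii) by \eqref{eq:P}.

For (iii), we have $n_{0i}=n$ and $n_{ij}=0$ for $j\ne0$. Summing over the color of $i$ in \eqref{eq:color} gives $Z_G=(1+(q-1)v^n)Z_{G'_i}$. Thus
$$
M[G]=\delta^{-1}\big((-A)^{-3n}+(\delta^2-1)A^n\big)M[G'_i]=(P_n+\delta A^n)M[G'_i].
$$

Finally, the rules reduce any matrix to the empty one, by induction on its size and its number of nonzero off-diagonal entries, and their coefficients lie in $\Z[A^{\pm1}]$. So $M$ is their only solution, and it takes values in $\Z[A^{\pm1}]$.
\end{proof}

\section{Orientations and the Jones Polynomial}

Fix a connected diagram $D$ of a link $L$, with Goeritz matrix $G$. Our first lemma is the Fortuin-Kasteleyn expansion of the bracket. We include the proof so that all signs can be checked against Section 2.1.

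\begin{lemma}\label{lem:bracket}
Let $\sigma(D)$ be the sum of $\sigma(c)$ over all crossings. Then
$$
\langle D\rangle=(-A)^{-3\sigma(D)}\delta^{-m}Z_G(q,v).
$$
\end{lemma}

\begin{proof}
Record a state by the set $E$ of crossings at which it joins the unshaded corners. View $E$ as a spanning subgraph of the unshaded Tait graph, with $k(E)$ components. The circles of the state bound a regular neighborhood of this subgraph, so by Euler's formula there are $2k(E)+|E|-m-1$ of them. Therefore
$$
\langle D\rangle=\delta^{-m}\sum_E q^{k(E)-1}\prod_{c\notin E}A^{\sigma(c)}\prod_{c\in E}\delta A^{-\sigma(c)}.
$$
For $\sigma=\pm1$ we have $A^\sigma=(-A)^{-3\sigma}v^\sigma$ and $\delta A^{-\sigma}=(-A)^{-3\sigma}(1-v^\sigma)$. It remains to prove that
$$
\sum_E q^{k(E)-1}\prod_{c\notin E}v^{\sigma(c)}\prod_{c\in E}(1-v^{\sigma(c)})=Z_G(q,v)
$$
in $\Z[q,v^{\pm1}]$. For a positive integer $q$, the factor $q^{k(E)-1}$ counts the colorings $f$ with $f(0)=0$ that are constant on the components of $E$. Fix $f$ and sum over $E$ first. A crossing then contributes $v^{\sigma(c)}$ if its two unshaded corners have different colors, and $1$ otherwise. The result is \eqref{eq:color}.
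\end{proof}

The second lemma reads the writhe from $G$. It is a diagrammatic form of the known correspondence between orientations of a link and spin structures on its branched double cover \cite{tu88}.

\begin{lemma}\label{lem:wu}
There is a bijection between orientations of $L$, up to overall reversal, and characteristic vectors $w\in\{0,1\}^m$. Under this bijection,
$$
\operatorname{wr}(D)=2w^TGw-\sigma(D),\qquad \mathcal G_S([L],[L])=4w^TGw.
$$
\end{lemma}

\begin{proof}
Consider labellings of the regions of $D$ by $\Z/4$ in which $X_0$ has label $0$, unshaded regions have even labels, and shaded regions have odd labels. Such a labelling directs each edge of $D$, by the rule that the label on the left is one more than the label on the right. Suppose the corners at a crossing are labelled $\ell_1,\ell_2,\ell_3,\ell_4$ in cyclic order. The directions continue through the crossing if and only if $\ell_1+\ell_3=\ell_2+\ell_4$, that is,
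\begin{equation}\label{eq:rule}
\text{the unshaded labels agree}\iff\text{the shaded labels differ}.
\end{equation}
Each orientation arises from exactly one labelling, namely its winding numbers modulo $4$, normalized to vanish on $X_0$. So orientations correspond to labellings that satisfy \eqref{eq:rule} at every crossing.

Write the label of $X_i$ as $2w_i$, with $w_i\in\{0,1\}$. Given $w$, condition \eqref{eq:rule} prescribes the edges of the shaded Tait graph along which the label changes. This graph is connected, and its cycle space modulo $2$ is spanned by the boundaries of $X_1,\dots,X_m$. Hence a solution exists if and only if, for each $i\ge1$, an even number of crossings join $X_i$ to regions $X_j$ with $j\neq i$ and $w_j=w_i$. Modulo $2$, that number is
$$
\sum_{j\ne i}n_{ij}\big(1-(w_i-w_j)\big)=g_{ii}-(Gw)_i.
$$
Thus a solution exists exactly when $w$ is characteristic. There are then two solutions, which are negatives of each other and give opposite orientations. This establishes the bijection.

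Let $a_i\in2\Z$ be the winding number of $X_i$, so that $a_i\equiv2w_i\pmod4$. At any crossing, the oriented smoothing joins two opposite corners with equal winding numbers, while the winding numbers of the other two corners differ by $2$. So at a crossing $c$ between $X_i$ and $X_j$ (possibly with $i=j$) we have $|a_i-a_j|=2|w_i-w_j|$, and the oriented smoothing joins the shaded corners exactly when $w_i\ne w_j$. The sign of $c$ is therefore $\sigma(c)$ if $w_i\ne w_j$, and $-\sigma(c)$ otherwise. Summing over $c$ and using \eqref{eq:form} gives the writhe.

Retracting $L$ onto the shaded Tait graph preserves its winding numbers about the unshaded regions, so $[L]\in H_1(S;\Z)$ has coordinates $(a_1,\dots,a_m)$. By \eqref{eq:form}, its self-pairing is $\sum_{i<j} n_{ij}(a_i-a_j)^2=4w^TGw$.
\end{proof}

\begin{thm}\label{thm:jones}
Let $G$ be an $m$-by-$m$ Goeritz matrix of a connected diagram of a link $L$. The orientations of $L$, up to overall reversal, correspond bijectively to the characteristic vectors $w\in\{0,1\}^m$, and for the orientation corresponding to $w$,
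$$
J_L(t)=t^{\frac32 w^TGw}\,\delta^{-m}\,Z_G(q,v).
$$
\end{thm}

\begin{proof}
By Lemmas \ref{lem:bracket} and \ref{lem:wu}, $(-A)^{-3\operatorname{wr}(D)}\langle D\rangle=A^{-6w^TGw}\delta^{-m}Z_G(q,v)$.
\end{proof}

By Theorem \ref{thm:mu}, the formula may also be written $J_L=(-A)^{3s(G)-6w^TGw}\mu[G]$. When the diagonal of $G$ is even we may take $w=0$, and this is Boninger's formula for orientable surfaces.

\section{Dependence on the Basis}

\subsection{Alternating Links}

We first rewrite $Z_G$ as a sum over subspaces. The argument is the one used in coding theory to express the weight enumerators of a code over extension fields through the support weights of its subcodes \cite{kl92}.

\begin{lemma}\label{lem:subspace}
For $x\in\F_2^m$, let $N(x)=\hat x^TG\hat x$, where $\hat x\in\{0,1\}^m$ is the lift of $x$, and define $N(W)$ by \eqref{eq:NW}. Then each $N(W)$ is an integer, and
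$$
Z_G(q,v)=\sum_{W\subset\F_2^m}v^{N(W)}\prod_{j=0}^{\dim W-1}(q-2^j).
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:color} with $Q=\F_2^k$. A coloring $f$ with $f(0)=0$ is an $m$-by-$k$ matrix with rows $f(1),\dots,f(m)$. Let $W$ be its column space, of dimension $d$. Then $f(i)\ne f(j)$ if and only if the functional $x\mapsto x_i+x_j$ is nonzero on $W$, in which case it equals $1$ on exactly $2^{d-1}$ elements of $W$. By \eqref{eq:form}, $\sum_{x\in W}N(x)=2^{d-1}c(f)$, so $N(W)=c(f)$. The colorings with column space $W$ are the linear surjections $\F_2^k\to W$, and there are $\prod_{j<d}(2^k-2^j)$ of these. This proves the identity for every $q=2^k$, and hence in general.
\end{proof}

The basis now enters only through the function $N$. For an alternating diagram, $N$ is intrinsic to the lattice. Up to sign, it is the function that Conway and Sloane call the vonorm \cite{cs92}.

\begin{thm}\label{thm:alt}
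Let $L$ be an oriented, non-split, alternating link, and let $S$ be any connected spanning surface for $L$ whose Gordon-Litherland form $\mathcal G_S$ is definite. Then
$$
J_L(t)=t^{\frac38\mathcal G_S([L],[L])}\,\delta^{-b_1(S)}\sum_{W}v^{N(W)}\prod_{j=0}^{\dim W-1}(q-2^j),
$$
where $W$ runs over all subspaces of $H_1(S;\F_2)$, and $N$ is defined by shortest vectors.
\end{thm}

\begin{proof}
By the first part of Theorem \ref{thm:greene}, $L$ bounds a definite surface of sign opposite to that of $S$. By the second part, we may assume $S$ is a checkerboard surface of an alternating diagram, which is connected because $L$ is non-split. All crossings of this diagram have the same $\sigma(c)$, so the $n_{ij}$ are all nonnegative or all nonpositive. If $y\in\Z^m$ reduces to $x\in\F_2^m$, then \eqref{eq:form} gives
$$
|y^TGy|=\sum_{i<j}|n_{ij}|(y_i-y_j)^2\ \ge\sum_{i<j,\ x_i\ne x_j}|n_{ij}|=|\hat x^TG\hat x|.
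$$
Hence $\hat x$ is a shortest vector in its coset, and the two definitions of $N$ agree. The formula now follows from Theorem \ref{thm:jones} and Lemmas \ref{lem:wu} and \ref{lem:subspace}.
\end{proof}

\subsection{Arbitrary Knots}

The values of the Jones polynomial at the roots of $\Phi$ have classical interpretations \cite{j87,lm86,l86}, and the divisibility in the next theorem can be deduced from them. The main point is that the modulus $\Phi$ cannot be improved.

\begin{thm}\label{thm:cong}
The differences $J_K-J_{K'}$, taken over all pairs of knots having Goeritz matrices that are congruent over $\Z$, generate the ideal $(\Phi)\subset\Z[t^{\pm1}]$.
\end{thm}

\begin{proof}
We have $\Phi=(t-1)^2(t^2+t+1)(t+1)(t^2+1)(t^2-t+1)$. For every knot, $J_K-1$ is divisible by $(t-1)^2(t^2+t+1)$, and $|J_K(-1)|$ is the determinant $|\det G|$ of $K$ \cite{j87}. The first fact gives $J_K(-1)\equiv1\pmod 4$, so the second shows that $\det G$ determines $J_K(-1)$.

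At $t=e^{\pi i/2}$ we have $(q,v)=(2,e^{\pi i/2})$, and at $t=e^{\pi i/3}$ we have $(q,v)=(3,e^{2\pi i/3})$. In both cases, \eqref{eq:form} and \eqref{eq:color} give
$$
Z_G(q,v)=\sum_{y\in\Z^m/q\Z^m}v^{y^TGy},
$$
because $v^{n^2}$ equals $1$ when $q$ divides $n$ and equals $v$ otherwise. This sum depends only on the congruence class of $G$. The characteristic vectors of $G$ in $\Z^m$ form a single coset of $2\Z^m$, characterized by $u^TGw\equiv u^TGu\pmod 2$ for all $u$, and
$$
(w+2u)^TG(w+2u)=w^TGw+4(u^TGw+u^TGu)\equiv w^TGw\pmod8.
$$
Since $t^{12}=1$, the factor $t^{\frac32w^TGw}$ also depends only on the congruence class. By Theorem \ref{thm:jones}, so does $J_K(t)$ at these two points. Thus each difference $J_K-J_{K'}$ is divisible by the monic polynomial $\Phi$.

Conversely, the matrix $G_r$ of Section 1.1 becomes $\operatorname{diag}(1,r-6)$ in the basis $(1,0)$, $(3,1)$. For $r=5$ and $r=7$, this is a Goeritz matrix of an unknot with two kinks. By \eqref{eq:pretzel},
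$$
1-J_{K_5}=(t+1)\Phi,\qquad 1-J_{K_7}=(t^4+t+1)\Phi.
$$
The ideal therefore contains $t^4\Phi$, and hence $\Phi$.
\end{proof}

Note that $G_7$ is positive definite. Its lattice is that of a definite surface for the unknot, yet $J_{K_7}$ is not a power of $t$. So the hypothesis that $L$ is alternating cannot be dropped from Theorem \ref{thm:alt}.

\section{Khovanov Homology Modulo Four}

\subsection{Mutation as a First-Order Deformation}

\begin{thm}\label{thm:kh}
Suppose the knots $K$ and $K'$ share a Goeritz matrix or, more generally, are related by mutations. Then $C(K)$ and $C(K')$ are bigraded homotopy equivalent over $\Z[H]/(4,2H)$. In particular, there are bigraded isomorphisms
$$
\Kh(K;\Z/4)\cong\Kh(K';\Z/4),\qquad \Khr(K;\Z/4)\cong\Khr(K';\Z/4).
$$
\end{thm}

The algebra $\mathcal B$ is graded by the number of occurrences of $\sD_\circ$ in a path. For a path $b$ of degree $k$, put
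$$
\varphi(b)=(-1)^kb,\qquad\theta(b)=kb.
$$
Then $\varphi$ is an automorphism of $\mathcal B$, $\theta$ is a derivation, and
\begin{equation}\label{eq:mod4}
\varphi\equiv\mathrm{id}-2\theta\pmod4.
\end{equation}
We apply both maps to matrices entry by entry. If $(X,\partial)$ is a complex over $\mathcal B$, applying $\theta$ to $\partial^2=0$ shows that $\theta(\partial)$ is a chain map modulo $2$. It raises the homological degree by one and preserves the quantum degree.

The proof of Theorem \ref{thm:kh} rests on two lemmas. The first is known: the reduction to one type of mutation is as in \cite[Lem.~2.5]{w10}, and the sign rule is from \cite[Thm.~9.8]{kwz19}. We recall the argument.

\begin{lemma}\label{lem:sign}
Every mutation of a knot is a composite of at most two mutations $T\cup T'\mapsto\rho T\cup T'$ in which $T$ connects its ends as $\bullet$ does and $\rho$ is the half-turn about the vertical axis in the plane of the diagram. For such a mutation, if $X(T)=(X,\partial)$, then $X(\rho T)\simeq(X,\varphi(\partial))$ as bigraded complexes.
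\end{lemma}

\begin{proof}
The three half-turns of a Conway sphere, together with the identity, form a normal Klein four-subgroup of its mapping class group. They correspond to the three ways of pairing the four ends. Because a knot is connected, its two tangles pair the ends differently, so the corresponding two half-turns generate this subgroup. Applying a half-turn to either tangle gives the same knot, and changes neither pairing. It thus suffices to consider the half-turn which exchanges the two ends of each strand of the rotated tangle. Choosing coordinates on its ball suitably gives the first statement.

The cube of resolutions of $\rho T$ is the image of that of $T$ under the automorphism of the cobordism category induced by $\rho$. Both strands are reversed when $\rho T$ is oriented to match $T'$, so the signs of the crossings, and hence the grading shifts, are unchanged. The automorphism fixes $\bullet$, $\circ$ and the saddles. It preserves each sheet of the identity of $\bullet$, so by \eqref{eq:H} it fixes $\sD_\bullet$. It exchanges the two sheets of the identity of $\circ$. A handle on the unmarked sheet equals $2\sD_\circ+H$, so on $\circ$ the morphism $\sD_\circ=\sS^2-H$ is sent to $\sS^2-(2\sD_\circ+H)=-\sD_\circ$.
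\end{proof}

\begin{lemma}\label{lem:key}
Let $T\cup T'$ be a knot, where $T$ connects its ends as $\bullet$ does, and let $X(T)=(X,\partial)$. Then $F(\theta(\partial))$ is null-homotopic on $F(X)/(2,H)$.
\end{lemma}

We postpone the proof of Lemma \ref{lem:key} and deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:kh}]
By Theorem \ref{thm:traldi}, it is enough to treat a single mutation, which we may take to be of the form in Lemma \ref{lem:sign}. Then $C(K)\simeq(C,d)$ and $C(K')\simeq(C,d')$, where $C$ is one bigraded free $\Z[H]$-module and
$$
d=d_0+F(\partial),\qquad d'=d_0+F(\varphi(\partial)).
$$
Put $\kappa=F(\theta(\partial))$. By \eqref{eq:mod4}, $d'\equiv d-2\kappa\pmod 4$. Lemma \ref{lem:key} gives a null-homotopy of $\kappa$ modulo $(2,H)$, which we may take to preserve the bigrading. Since $C$ is free, it lifts to a bigrading-preserving $\Z[H]$-linear map $h:C\to C$ with
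$$
\kappa\equiv hd-dh\pmod{(2,H)}.
$$
In the ring $R=\Z[H]/(4,2H)$, the element $2$ annihilates the ideal $(2,H)$. So on $C\otimes R$ we have
$$
(1+2h)d'-d(1+2h)=2(hd-dh-\kappa)=0,\qquad(1+2h)^2=1.
$$
Thus $1+2h$ is an isomorphism from $(C\otimes R,d')$ to $(C\otimes R,d)$.

The reduced Khovanov complex over $\Z/4$ is obtained by tensoring with $\Z/4$, where $H=0$. The unreduced one is obtained by tensoring with $(\Z/4)[x]/(x^2)$, where $H=2x$. In both rings $4=2H=0$, so both are $R$-algebras, and the last statement follows.
\end{proof}

\subsection{Triviality of the Deformation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
All coefficients in this proof are in $\F_2$. Call a complex $(Y,\partial_Y)$ over $\mathcal B\otimes\F_2$ \emph{even} if $\theta(\partial_Y)$ is null-homotopic. A direct sum of even complexes is even. If $f:Y\to Y'$ is a chain map, applying $\theta$ to $\partial_{Y'}f=f\partial_Y$ gives
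$$
\theta(\partial_{Y'})f+f\theta(\partial_Y)=\partial_{Y'}\theta(f)+\theta(f)\partial_Y.
$$
Hence evenness is preserved by homotopy equivalence.

\emph{Step 1: the mapping cone $Y$ of $H\cdot\mathrm{id}_X$ is even.}
The first homology of the four-punctured sphere has a basis $\lambda_\bullet,\lambda_\circ,\lambda_\sS$, represented by the loops $\sD_\bullet,\sD_\circ,\sS^2$. Mapping classes that fix $*$ permute this basis. The descriptions in Section \ref{sec:curves} give
$$
[\mathbf s_{2k}(0)]=0,\qquad[\mathbf r_\ell(0)]=\ell(\lambda_\bullet+\lambda_\sS).
$$
So all special curves, and all rational curves with $\ell$ even, are null-homologous modulo $2$. A slope $a/b$ splits the four punctures into two pairs, in a way that depends only on the parities of $a$ and $b$. If $a$ is even, a mapping class that fixes $*$ and takes $0$ to $a/b$ therefore preserves the pair $\{\lambda_\bullet,\lambda_\sS\}$. By Theorem \ref{thm:geography}, it follows that the coefficient of $\lambda_\circ$ vanishes in the class of every curve $\gamma$ appearing in $Y$.

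That coefficient is the total exponent of $\sD_\circ$ around the cycle of arrows in the complex of $\gamma$. Since it is even, we can assign an element of $\F_2$ to each generator, so that the values at the two ends of each arrow differ by the exponent of $\sD_\circ$ in its label. The diagonal matrix $\nu$ with these entries satisfies $\nu\partial_\gamma+\partial_\gamma\nu=\theta(\partial_\gamma)$. So each summand is even, and hence so is $Y$.

\emph{Step 2: $\sD_\circ\cdot\mathrm{id}_X$ is null-homotopic.}
This is the usual dot-sliding argument. Let $p$ and $p'$ be points on one strand, on opposite sides of a crossing, and let $x_p$ and $x_{p'}$ be the corresponding dot maps. The reverse saddle at the crossing is a null-homotopy of the map which adds a tube there, and that map is $x_p+x_{p'}+H$. Now follow the strand of $T$ from $*$ to the northeast end. It passes through each of its self-crossings twice. It meets the other strand an even number of times, since their ends are not interlaced. The terms $H$ therefore cancel, and the dot at the northeast end is homotopic to the dot at $*$, which is zero. The dot at the northeast end is $0$ on $\bullet$ and $\sD_\circ$ on $\circ$. So $\sD_\circ\cdot\mathrm{id}_X=\partial\xi+\xi\partial$ for some $\xi$.

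\emph{Step 3: passing to the knot.}
Write $Y=X\oplus X$. Since $\theta(H)=\sD_\circ$ by \eqref{eq:H},
$$
\partial_Y=\begin{bmatrix}\partial&0\\H&\partial\end{bmatrix},\qquad
\theta(\partial_Y)=\begin{bmatrix}\theta(\partial)&0\\0&\theta(\partial)\end{bmatrix}+\begin{bmatrix}0&0\\ \sD_\circ&0\end{bmatrix}.
$$
By Step 2, the last matrix has the null-homotopy $\left[\begin{smallmatrix}0&0\\ \xi&0\end{smallmatrix}\right]$. By Step 1, the diagonal matrix $\Delta=\operatorname{diag}(\theta(\partial),\theta(\partial))$ is then null-homotopic as well, and so is $F(\Delta)$.

The complex $F(Y)$ is the cone of $H$ on $F(X)$, and $F(X)$ is free over $\F_2[H]$. Projecting to the second summand and reducing modulo $H$ is therefore a quasi-isomorphism $F(Y)\to F(X)/H$. It intertwines $F(\Delta)$ with $F(\theta(\partial))$, so the latter induces zero on the homology of $F(X)/H$. A chain map of complexes of vector spaces which vanishes on homology is null-homotopic.
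\end{proof}

\subsection{Integral Homology}

\begin{cor}\label{cor:integral}
Let $K$ and $K'$ be knots with a common Goeritz matrix. In each bidegree, their integral Khovanov homology groups, reduced or unreduced, have the same number of summands $\Z/2$ in their primary decompositions. If the torsion of $\Khr(K;\Z)$ is annihilated by $2$, then $\Khr(K;\Z)\cong\Khr(K';\Z)$.
\end{cor}

\begin{proof}
Fix a quantum degree, and let $a_i$ be the number of summands $\Z/2$ in homological degree $i$. By the universal coefficient theorem, the homology with $\Z/4$ coefficients has $a_i+a_{i+1}$ summands $\Z/2$ in degree $i$. The complexes are bounded, so these sums determine the $a_i$, and the first claim follows from Theorem \ref{thm:kh}.

By Theorem \ref{thm:traldi} and the main theorem of \cite{kwz26}, the reduced homologies of $K$ and $K'$ agree over every field. In the same way, it follows that the reduced integral groups have the same rank in each bidegree, and the same number of cyclic $p$-primary summands for each prime $p$. If all torsion summands for $K$ are $\Z/2$, the first claim forces the same for $K'$.
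\end{proof}

We end by noting two limits of Theorem \ref{thm:kh}.

\begin{rmk}
The proof treats the sign $-1=1-2$ as a small perturbation of $1$. Theorem \ref{thm:geography} controls the resulting deformation only modulo $(2,H)$, which is why the ideal $2\cdot(2,H)$ appears. The argument does not distinguish $\Z/4$ from $\Z/8$, or $\Z/p$ from $\Z/p^2$ for odd $p$, and it does not settle the case of unreduced rational homology. These parts of Question \ref{q:Z} remain open.
\end{rmk}

\begin{rmk}
Unlike Theorem \ref{thm:jones}, Theorem \ref{thm:kh} is stated only for knots. For a link the two tangles may pair their ends in the same way, and then the reduction in Lemma \ref{lem:sign} fails. Indeed, Wehrli \cite{w03} found mutant links with different Khovanov homology.
\end{rmk}

\end{document}
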